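# The Krull Dimension of Quantized Enveloping Algebras and Their Factor Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Krull dimension of every factor ring of $U_q(\mathfrak g)$, where $\mathfrak g$ is semisimple and $q$ is not a root of unity. It is the Gelfand–Kirillov dimension of the corresponding factor of the universal Verma module. In particular, the Krull dimension of $U_q(\mathfrak g)$ is the dimension of a Borel subalgebra, and that of a primitive factor is half of its Gelfand–Kirillov dimension. The same formulas hold for $U(\mathfrak g)$.

## Introduction

Smith [21] showed that $U(\mathfrak{sl}_2)$ has Krull dimension $2$ rather than $3$, and Levasseur [18] treated $\mathfrak{sl}_3$. For a general semisimple $\mathfrak g$, the conjectured value was the dimension of a Borel subalgebra $\mathfrak b$. Levasseur [19] confirmed it using a theorem of Bezrukavnikov, Braverman, and Positselskii [5]. Earlier estimates, including some for factor rings, appear in [17] and [22]. In the quantum setting, $U_q(\mathfrak{sl}_2)$ is covered by the work of Jordan [11] and of Bavula and Van Oystaeyen [3]. As far as we know, the Krull dimension of $U=U_q(\mathfrak g)$ has remained undetermined for every simple $\mathfrak g$ of higher rank.

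We solve this problem for $U$ and for all of its factor rings. For every proper ideal $I$, we prove that
$$\operatorname{r.Kdim}U/I=\operatorname{GKdim}\;U\big/\bigl(I+\textstyle\sum_iUE_i\bigr).$$
It follows that $\operatorname{Kdim}U=\dim\mathfrak b$, and that $\operatorname{Kdim}U/I=\frac12\operatorname{GKdim}U/I$ whenever $I$ is primitive. The argument also applies to $U(\mathfrak g)$, where it extends Levasseur's theorem to all factor rings.

Our use of normal elements resembles that in Horton's study [9] of quantum symplectic and Euclidean spaces. There, eigenvectors that become normal modulo earlier ones control the ideals. Inverting them produces $H$-simple algebras, whose simplicity is proved by repeatedly shortening an element of an ideal. Since $U$ has too few normal elements for this, we work with two auxiliary algebras. A normalizing sequence in the Borel subalgebra gives the lower bound (Section 2). For the upper bound, we invert a normal element $\Omega$ in an algebra of operators on $\mathcal O_q(G)$, and shorten elements while keeping track of degrees (Section 3). Section 4 shows that modules over this localization distinguish the left ideals of $U$.

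Several ideas are borrowed. Bounding Krull dimension through a Bernstein inequality goes back to [17], [21], and [22]. The counting argument in Corollary 3.5 is Joseph's argument for the Weyl algebra (see [16]). The splitting by central characters in Section 4 is modelled on that of Beilinson and Bernstein [4]; quantum versions occur in [2], [12], and [23]. Normalizing sequences in $U_q(\mathfrak n)$ were studied by Caldero [7].

We work over a field $\mathbf k$ of characteristic different from $2$, and $q\in\mathbf k^\times$ is not a root of unity. In estimates, $c$ is a positive integer independent of $n$, whose value may change from one occurrence to the next.

## 1. The algebra $U=U_q(\mathfrak g)$

We first fix notation and collect the known results that we need. We then prove a quantitative form of the duality between $U$ and $\mathcal O_q(G)$.

**Definition 1.1.** Let $\mathfrak g$ be semisimple of rank $\ell$, with $N$ positive roots, and set $d=2N+\ell$. The symbols $P$, $P^+$, $Q$, $W$, and $\rho$ have their usual meanings. Short roots have squared length $2$, and $w\cdot\lambda=w(\lambda+\rho)-\rho$. A weight $\lambda$ is *deep* if all $\langle\lambda,\alpha_i^\vee\rangle$ are sufficiently large.

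The algebra $U$ is generated by $E_i$, $F_i$, and $K_\nu$ for $\nu\in Q$, as in [10]. With $K_i=K_{\alpha_i}$,
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$
We write $\Delta x=x_1\otimes x_2$ and $\operatorname{ad}(x)u=x_1uS(x_2)$. Let $Z$ be the center of $U$, let $B=U^-U^0$, and let $\tau$ be the anti-automorphism that exchanges $E_i$ with $F_i$ and fixes each $K_\nu$.

**Observation 1.2.** The following facts are standard; see [10] (including 8.30), [13], [14], and [24].

(a) The algebra $U\cong U^-\otimes U^0\otimes U^+$ is noetherian and has a PBW basis. Its simple subcoalgebras are the $\mathbf kK_\nu$. Finite dimensional modules with weights in $P$ are semisimple, and the simple ones $V(\lambda)$ obey Weyl's character formula.

(b) If all $\langle\lambda,\alpha_i^\vee\rangle\ge n$, the map from the Verma module $M(\lambda)$ to $V(\lambda)$ is bijective in depth at most $n$. For $\lambda\in P^+$, the module $M(s_i\cdot\lambda)$ embeds in $M(\lambda)$.

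(c) Let $\Gamma=2P\cap Q$, and let $R$ be the group algebra of $\Gamma$, with basis $t_\gamma$. Regard $t_\gamma$ as the function $\lambda\mapsto q^{(\gamma,\lambda+\rho)}$ on $P$. Sending $z\in Z$ to its eigenvalue on $M(\lambda)$ identifies $Z$ with $R^W$.

(d) If $\lambda\in P^+$ and $2\lambda\in Q$, then $\operatorname{ad}(U)K_{-2\lambda}$ is finite dimensional.

**Definition 1.3.** Grade $U$ by the elementary abelian $2$-group $Q/\Gamma$, giving $E_i$, $F_i$, $K_\nu$ the degrees $0$, $\alpha_i$, $\nu$. The component $U^{\rm ev}$ of degree zero is $\operatorname{ad}$-stable. It is generated by the elements
$$1,\quad E_i,\quad F_iK_i,\quad K_{\pm\gamma}\quad(\gamma\text{ in a basis of }\Gamma).$$
Let $U_n^{\rm ev}$ be the span of the products of $n$ of these generators. Let $U_n$ be the span of the products of at most $n$ of the $E_i,F_i,K_i^{\pm1}$. Each $U_n$ is a subcoalgebra.

Fix a deep $\omega\in Q$ and put $\kappa=K_{-2\omega}$. The elements $E_i\kappa$ and $F_iK_i\kappa$ are nonzero multiples of $\operatorname{ad}(E_i)\kappa$ and $\operatorname{ad}(F_i)\kappa$. By Observation 1.2(d), there is therefore a finite dimensional $\operatorname{ad}$-stable subspace $X\subseteq U^{\rm ev}$ containing $g\kappa$ for each generator $g$ above. With $\nu$ running over representatives of $Q/\Gamma$,
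$$U_n^{\rm ev}\kappa^n\subseteq X^n,\qquad U_n\subseteq\sum_\nu K_\nu U^{\rm ev}_{cn}.\tag{1}$$

**Definition 1.4.** Let $A=\mathcal O_q(G)\subseteq U^*$ be the Hopf algebra spanned by the matrix coefficients $c_{\xi,v}(x)=\xi(xv)$ of the modules $V(\lambda)$. Let $A_n$ be the span of the products of at most $n$ matrix coefficients of fundamental modules. It is a subcoalgebra stable under $S$. Both $\dim A_n$ and $\dim U_n$ lie between positive multiples of $n^d$.

**Lemma 1.5.**

(a) A nonzero element of $A_n$ does not vanish on $U^{\rm ev}_{cn}$.

(b) A nonzero element of $U_n$ does not vanish on $A_{cn}$. Moreover, it acts nontrivially on $V(\lambda)$ for arbitrarily deep $\lambda$.

**Proof:** We use the following consequence of Vandermonde's determinant. A nonzero linear combination of the functions $m\mapsto q^{a\cdot m}$ on $\mathbb Z^\ell$, with $a\in[-n,n]^\ell\cap\mathbb Z^\ell$, cannot vanish on a box with $2n+1$ points on each side.

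(a) Let $0\ne f\in A_n$. There are monomials $y$ in the $F_i$ and $x$ in the $E_i$ for which $\nu\mapsto f(yK_\nu x)$ is nonzero. The weights of the modules contributing to $A_n$ have size at most $cn$. Hence $x$ and $y$ have length at most $cn$, and this function is a combination of the functions $q^{(\nu,\gamma)}$ with $|\gamma|\le cn$. It is therefore nonzero at a point of size at most $cn$ in any prescribed coset of $2Q$. Choose the coset so that $yK_\nu x$ is even.

(b) Write $u=\sum y_ah_{ab}x_b$, with $h_{ab}\in U^0$ and with homogeneous basis elements $y_a\in U^-$, $x_b\in U^+$ of height at most $n$. Let $x_{b_0}$, of weight $\beta$, have least height among the $x_b$ that occur.

Suppose that all $\langle\lambda,\alpha_i^\vee\rangle\ge n$, and let $v_\lambda$ be a highest weight vector. By simplicity and Observation 1.2(b), the pairing of $U^+_\beta$ with $V(\lambda)_{\lambda-\beta}$ is perfect. Thus some $v$ satisfies $x_bv=\delta_{bb_0}v_\lambda$ for all the $x_b$ that occur. Then $uv=\sum_a y_ah_{ab_0}v_\lambda$, and the vectors $y_av_\lambda$ are independent. So $uv\neq0$ for some $\lambda$ in any box of side $cn$ in this region. ∎

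**Definition 1.6.** An algebra is *$q$-filtered* if it has generators $x_1,\dots,x_m$, with positive integer weights, and scalars $q_{ij}\in\mathbf k^\times$ such that each $x_ix_j-q_{ij}x_jx_i$ is a combination of words of smaller weight than $x_ix_j$.

The associated graded algebra is then a factor of a quantum affine space. The Hilbert–Serre argument attaches an integer dimension and a positive integer multiplicity to each nonzero finitely generated module. This has two standard consequences (cf. [20, Chapter 8]):

(i) Gelfand–Kirillov dimension is integer valued and exact on finitely generated modules.

(ii) In a descending chain of submodules of a finitely generated module $M\neq0$, only finitely many factors have the same Gelfand–Kirillov dimension as $M$.

Both $U$ and $B$ are $q$-filtered. Give each $K_i^{\pm1}$ weight $1$, and give a root vector of weight $\pm\beta$ the weight $C\operatorname{ht}\beta+e_{\pm\beta}$. The Levendorskii–Soibelman relations lower the lexicographic order [8], so we can choose the $e_{\pm\beta}\geq0$ to make their right sides lower the sum of the $e$'s. The commutators of positive with negative root vectors lower the total height, so any large $C$ will do.

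**Definition 1.7.** For an ideal $I$ of $U$, define a left module and a right module by
$$M_I=U\big/\bigl(I+\textstyle\sum_iUE_i\bigr),\qquad M'_I=U\big/\bigl(I+\sum_iF_iU\bigr).$$
Applying $\tau$ shows that $\operatorname{GKdim}M'_I=\operatorname{GKdim}M_{\tau(I)}$. We call $I$ *graded* if it is graded by $Q/\Gamma$.

**Lemma 1.8.** Every ideal $I$ contains a graded ideal $I_0$ with $\operatorname{GKdim}M'_{I_0}=\operatorname{GKdim}M'_I$.

**Proof:** Consider ideals $I_1,I_2$, and put $M=M'_{I_1I_2}$. Then $M/MI_1=M'_{I_1}$. The submodule $MI_1$ is finitely generated and killed by $I_2$, and the augmentation ideal of $U^-$ acts locally nilpotently on it. It therefore has a finite filtration whose factors are generated by vectors killed by all the $F_i$. These factors are quotients of $M'_{I_2}$. Hence $\operatorname{GKdim}M=\max_j\operatorname{GKdim}M'_{I_j}$.

The characters of $Q/\Gamma$ define automorphisms $\theta$ of $U$, and each $M'_{\theta(I)}$ is a twist of $M'_I$. The graded ideal $I_0=\bigcap_\theta\theta(I)$ lies between $\prod_\theta\theta(I)$ and $I$, so it has the required property. ∎

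## 2. Normalizing Sequences

In this section we obtain the lower bound. We now grade $B$ by depth, so that each $F_i$ has degree $1$ and $U^0$ has degree $0$.

**Lemma 2.1.** The ideal $B_{>0}$ is generated by homogeneous elements $z_1,\dots,z_m$ such that
$$z_jb\equiv\sigma_j(b)z_j\pmod{\langle z_1,\dots,z_{j-1}\rangle}\qquad(b\in B),$$
where $\sigma_j$ is an automorphism of $B$ that fixes the $F_i$ and rescales the $K_\nu$.

**Proof:** The space $\sum_i\operatorname{ad}(U^-F_i)\kappa\subseteq B_{>0}$ is finite dimensional and contains every $F_iK_i\kappa$. Take a basis of weight vectors, ordered by decreasing depth. Each $z_j$ commutes with the $K_\nu$ up to scalars, and $F_iz_j-z_jF_i=(\operatorname{ad}(F_i)z_j)K_i^{-1}$ lies in the ideal generated by the earlier ones. ∎

The algebra $B$ is Cohen–Macaulay: for every nonzero finitely generated module $M$,
$$j(M)+\operatorname{GKdim}M=\operatorname{GKdim}B,\qquad j(M)=\min\{j\mid\operatorname{Ext}^j_B(M,B)\ne0\}.$$
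Indeed, the iterated skew polynomial ring generated by $U^-$ and the $K_i$ has this property [6, Lemma II.9.10], and it survives inverting the diagonally acting normal elements $K_i$ [1, §2].

**Definition 2.2.** For a left $B$-module $M$, let $\mathcal L(M)$ be the poset of submodules $JM$, where $J$ runs over the two-sided ideals of $B$.

Recall that Krull dimension is the deviation of a lattice of submodules, and that a strictly order preserving map cannot lower deviation [20, §6.1]. Each $Y\in\mathcal L(M)$ equals $\operatorname{Ann}(M/Y)M$. Consequently, if $\overline M$ is a quotient of $M$, the map $Y\mapsto\operatorname{Ann}(\overline M/Y)M$ embeds $\mathcal L(\overline M)$ in $\mathcal L(M)$.

**Proposition 2.3.** If $M$ is a nonzero finitely generated graded $B$-module, then $\operatorname{dev}\mathcal L(M)\ge\operatorname{GKdim}M$.

**Proof:** We induct on $g=\operatorname{GKdim}M$, the case $g=0$ being clear. We may replace $M$ by any graded quotient of dimension $g$. We first arrange that some homogeneous $z\in B$, normal modulo $\operatorname{Ann}M$, acts injectively with $\operatorname{GKdim}M/zM=g-1$.

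Let $j$ be maximal such that $M/\langle z_1,\dots,z_j\rangle M$ has dimension $g$, and pass to this quotient.

Suppose that $j=m$. Then $M$ is a $U^0$-module, and it has a graded quotient isomorphic to a nonzero ideal of a $g$-dimensional affine domain $U^0/\mathfrak q$. Pass to that quotient, and let $z$ represent a nonzero nonunit of the domain. The principal ideal theorem gives the claim.

Suppose that $j<m$, and put $z=z_{j+1}$. Then $\operatorname{GKdim}M/zM<g$. For large $n$, the $z$-torsion submodule meets $z^nM$ trivially. It thus embeds in $M/z^nM$, which is filtered by twisted quotients of $M/zM$. After factoring out this submodule, we may assume that $z$ acts injectively.

Now $z$ defines an injective homomorphism $M^\sigma\to M$ from a twist of $M$. With $i=j(M)$, we obtain an exact sequence
$$\operatorname{Ext}^i_B(M,B)\to\operatorname{Ext}^i_B(M^\sigma,B)\to\operatorname{Ext}^{i+1}_B(M/zM,B).$$
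The first two terms are isomorphic as graded vector spaces, and are nonzero and bounded below. The first map raises degree, so it is not onto. The Cohen–Macaulay property gives $\operatorname{GKdim}M/zM\ge g-1$, as claimed.

For each $n$ and each ideal $J$, the submodule $z^n(JM+zM)$ belongs to $\mathcal L(M)$. These submodules form a copy of $\mathcal L(M/zM)$ between $z^{n+1}M$ and $z^nM$. By induction, every interval of the chain $M\supset zM\supset z^2M\supset\cdots$ has deviation at least $g-1$. ∎

**Theorem 2.4.** For every proper ideal $I$ of $U$, we have $\operatorname{r.Kdim}U/I\ge\operatorname{GKdim}M_I$.

**Proof:** The module $M_I$ is a graded cyclic $B$-module, with generator $v=\overline1$. It has the same Gelfand–Kirillov dimension over $B$ as over $U$. Send $Y\in\mathcal L(M_I)$ to the right ideal $\operatorname{Ann}_B(M_I/Y)\,(U/I)$. Applying this right ideal to $v$ recovers $Y$, so the map is strictly order preserving. Now use Proposition 2.3. ∎

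## 3. A Simple Localization

Here we construct a simple algebra $D$ and prove a Bernstein inequality for its modules. In this section and the next, $\mathbf k$ is algebraically closed.

**Definition 3.1.** We consider three families of operators on $A$. An element $f\in A$ acts by left multiplication. An element $u\in U$ acts by $(u\triangleright f)(y)=f(yu)$. Finally, $r_x(f)=f\triangleleft x$, where $(f\triangleleft x)(y)=f(xy)$. As operators,
$$uf=(u_1\triangleright f)u_2,\qquad r_xf=(f\triangleleft x_1)r_{x_2},\qquad r_xu=ur_x.\tag{2}$$
We say that $f$ has *right weight* $\gamma$ if $f\triangleleft K_\nu=q^{(\nu,\gamma)}f$ for all $\nu$.

Put $\Omega=r_\kappa$, and let $D$ be the algebra of operators generated by $A$, $U$, and $\Omega^{-1}$. Let $D_n$ be the $n$th power of a finite dimensional generating subspace containing $1$.

**Lemma 3.2.** Suppose that $\operatorname{ad}(U)u$ has a finite basis $\{u_a\}$, and write $\operatorname{ad}(y)u=\sum_ac_a(y)u_a$ with $c_a\in A$. Then
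$$u=\sum_ac_ar_{u_a},\qquad r_u=\sum_aS^{-1}(c_a)u_a.$$

**Proof:** Evaluate $f\in A$ on the identities $yu=(\operatorname{ad}(y_1)u)\,y_2$ and $uy=y_2\,(\operatorname{ad}(S^{-1}y_1)u)$. ∎

In particular, $\Omega$ belongs to the algebra $AU$. It is normal there by (2), and $D=(AU)[\Omega^{-1}]$. By (1), the algebra $D$ contains $r_x$ for every $x\in U^{\rm ev}$.

**Lemma 3.3.** The algebra $D$ is $q$-filtered.

**Proof:** The matrix coefficients of the fundamental modules, taken in weight bases, can be weighted so as to make $A$ a $q$-filtered algebra [6, I.8.16–I.8.18]. Adjoin the generators of $U$ from Definition 1.6, together with $\Omega^{-1}$ in weight $1$.

The elements $K_i^{\pm1}$ and $\Omega^{-1}$ commute with all the generators up to scalars. By (2), a root vector $x$ commutes with a matrix coefficient up to a scalar, modulo terms $f'x'$ in which $f'\in A_1$ and $x'$ has smaller height than $x$. These terms have smaller weight once the constant $C$ of Definition 1.6 is large. ∎

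**Theorem 3.4.** Let $0\ne y=\sum_af_a\otimes u_a\in A_n\otimes U_n$, and let $\overline y=\sum_af_au_a\in D$. Then $1\in D_{cn}\overline yD_{cn}$. In particular, $D$ is simple.

**Proof:** Call an element *accessible* if it lies in $D_{cn}\overline yD_{cn}$. We shorten $y$ in three steps, enlarging $c$ at each step. Let $\triangleleft$ act on the first tensor factor.

First, conjugation by $r_{K_i^2}$ multiplies the component of right weight $\gamma$ by $q^{2(\alpha_i,\gamma)}$, and there are at most $cn$ such eigenvalues. A polynomial of degree at most $cn$ in these $\ell$ conjugations isolates any one component. We may therefore assume that $y$ has a right weight.

Second, let $x$ be $E_i$ or $F_iK_i$, so that $\Delta x=x\otimes1+K_i\otimes x$. For any $y'$ of right weight $\gamma$, (2) gives
$$\overline{y'\triangleleft x}=r_x\overline{y'}-q^{(\alpha_i,\gamma)}\overline{y'}r_x.$$
Thus the images of all elements of $Y=y\triangleleft U^{\rm ev}_{cn}$ are accessible. By Lemma 1.5(a), every functional on $A_n$ is evaluation at an element of $U^{\rm ev}_{cn}$. Hence $Y=y\triangleleft U$, and $(\Delta\otimes1)Y\subseteq A_n\otimes Y$. Also, some $y'\in Y$ has $u=(\varepsilon\otimes1)y'\ne0$. The identity $S(f_1)f_2=\varepsilon(f)$ now shows that $u\in A_n\overline Y$. So a nonzero element $u\in U_n$ is accessible.

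Third, for $f\in A$, (2) gives
$$S(f_1)\,u\,f_2=f(u_1)u_2.$$
By Lemma 1.5(b), the elements $f\in A_{cn}$ supply all functionals on $U_n$. Therefore the whole subcomodule of $U_n$ generated by $u$ is accessible. By Observation 1.2(a), this subcomodule contains some $K_\nu$, and $K_\nu^{-1}\in U_{cn}$. Thus $1$ is accessible.

Every element of $D$ has the form $\Omega^{-m}\overline y$, so $D$ is simple. ∎

**Corollary 3.5.** Every nonzero finitely generated left $D$-module $M$ satisfies
$$\operatorname{GKdim}M\ge d\qquad\text{and}\qquad\operatorname{Kdim}M\le\operatorname{GKdim}M-d.$$

**Proof:** Take $0\ne v\in M$. By Theorem 3.4, no nonzero $y\in A_n\otimes U_n$ can kill $D_{cn}v$. Hence $A_n\otimes U_n$ embeds in $\operatorname{Hom}_{\mathbf k}(D_{cn}v,D_{c'n}v)$ for some $c'$. Comparing dimensions gives $2d\le2\operatorname{GKdim}M$.

For the second inequality, we induct on $\operatorname{GKdim}M$. By Lemma 3.3 and Definition 1.6(ii), all but finitely many factors of a descending chain in $M$ have smaller Gelfand–Kirillov dimension. Such factors are zero if $\operatorname{GKdim}M=d$. Otherwise they have Krull dimension at most $\operatorname{GKdim}M-d-1$. ∎

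## 4. Extension and Contraction of Left Ideals

We will define a $(D,U)$-bimodule $\mathcal E$ and show that each left ideal $L$ of $U$ can be recovered from $\mathcal EL$.

**Definition 4.1.** For $\lambda\in P^+$, let $\xi_\lambda\in V(\lambda)^*$ be the coordinate of the highest weight vector $v_\lambda$. Put
$$\mathcal O_\lambda=\{c_{\xi_\lambda,v}\mid v\in V(\lambda)\},\qquad\mathcal O=\bigoplus_\lambda\mathcal O_\lambda.$$
Then $\mathcal O$ is the subalgebra of $A$ killed by all the $r_{F_i}$. The $U$-module $\mathcal O_\lambda\cong V(\lambda)$ has right weight $\lambda$, and $\mathcal O_\mu\mathcal O_\lambda=\mathcal O_{\lambda+\mu}$.

Let $\mathcal E\subseteq\operatorname{Hom}_{\mathbf k}(\mathcal O,A)$ consist of the restrictions to $\mathcal O$ of the operators in $D$. It is a cyclic left $D$-module, and a right $U$-module under composition.

An operator defined on $\mathcal O$ can be multiplied by $g\in R$, by multiplying it on $\mathcal O_\lambda$ by $g(\lambda)$. In this sense $\Omega|_{\mathcal O}$ is a unit of $R$.

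**Lemma 4.2.** Let $\mathcal O_\mu^-\cong V(\mu)^*$ consist of the matrix coefficients $c_{\eta,w}$, where $w\in V(\mu)^*$ and $\eta$ is evaluation at $v_\mu$. Any $f\in A$ of right weight $0$ lies in $\mathcal O^-_\mu\mathcal O_\mu$ for all deep $\mu$.

**Proof:** Write $f=c_{\xi,v}$ on a finite dimensional module $V$, with $\xi\in V_0^*$. Consider the map
$$\operatorname{Hom}_U(V,V(\mu)^*\otimes V(\mu))\to V_0^*,\qquad\varphi\mapsto(\eta\otimes\xi_\mu)\circ\varphi.$$
It is injective, because the tensor product of a lowest and a highest weight vector generates the tensor product of the two simple modules. For deep $\mu$, both sides have dimension $\dim V_0$ by the character formula. Thus $f=c_{\eta\otimes\xi_\mu,\varphi(v)}$ for some $\varphi$. ∎

Let $T=\operatorname{Hom}(\Gamma,\mathbf k^\times)$ be the torus with coordinate ring $R$. The maximal ideals of $Z$ correspond to the $W$-orbits in $T$. For $\nu\in P$, let $q^\nu\in T$ be the point $\gamma\mapsto q^{(\gamma,\nu)}$. For $g\in R$, put $g^\nu(t)=g(tq^\nu)$; as a function on $P$, this is $\lambda\mapsto g(\lambda+\nu)$. Set
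$$\delta=\sum_w\operatorname{sgn}(w)t_{2w\rho}=t_{-2\rho}\prod_{\alpha>0}(t_{2\alpha}-1),\qquad\partial(g)=\delta^{-1}\sum_w\operatorname{sgn}(w)\,w(g).$$
By the character formula, $\partial$ maps $R$ into $Z$. It is $Z$-linear, and it is onto because $\partial(t_{2\rho})=1$.

**Lemma 4.3.** Each $W$-orbit in $T$ contains a point $t_0$ with the following properties, for every regular dominant $\mu$ and every weight $\nu$ of $V(\mu)$.

(a) The point $t_0q^\mu$ has trivial stabilizer in $W$, and $\delta^\mu(t_0)\ne0$.

(b) If $\nu\ne\mu$, then $t_0q^{\mu-\nu}\notin Wt_0$.

(c) If $t\in Wt_0$ and $tq^\nu\in W(t_0q^\mu)$, then $\nu\in W\mu$. If in addition $\nu=\mu$, then $t=t_0$.

**Proof:** Choose a group homomorphism $\mathbf k^\times\to\mathbb Q$ sending $q$ to $1$. It induces a $W$-equivariant homomorphism $\log:T\to\mathbb Q\otimes Q$ with $\log q^\nu=\nu$. Choose $t_0$ in the orbit so that $\lambda_0=\log t_0$ is dominant.

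Part (a) holds because $\lambda_0+\mu$ is regular. Part (b) holds because $|\lambda_0+\mu-\nu|>|\lambda_0|$.

For (c), write $t=wt_0$, so that $|w\lambda_0+\nu|=|\lambda_0+\mu|$. Since $(w\lambda_0,\nu)\le(\lambda_0,\mu)$ and $|\nu|\le|\mu|$, both inequalities are equalities. The second gives $\nu\in W\mu$. If $\nu=\mu$, the first gives $w\lambda_0=\lambda_0$. The conjugate points $tq^\mu$ and $t_0q^\mu$ then have the same regular logarithm, so they coincide. ∎

Fix a regular dominant $\mu$, and put $V=\mathcal O_\mu$. For a $U$-module $M$, let $z\otimes z'\in Z\otimes Z$ act on $V\otimes M$ by $\Delta(z)(1\otimes z')$. In this way each $x\in Z\otimes Z$ gives a matrix in $\operatorname{End}V\otimes U$. It acts on a summand $V(\lambda+\nu)$ of $V\otimes V(\lambda)$ by $x^\nu(\lambda)$, where $(z\otimes z')^\nu=z^\nu z'\in R$.

The quantum partial trace $\operatorname{tr}_q(x)=(\operatorname{tr}_V\otimes1)((K_{2\rho}\otimes1)x)$ is a central element of $U$, and is a linear combination of the entries of this matrix. Define
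$$m:V\otimes U\to\operatorname{End}_{\mathbf k}(\mathcal O),\qquad a\otimes u\mapsto au|_{\mathcal O}.$$
This map is left $U$-linear, and $m(xy)=x^\mu m(y)$ for $x\in Z\otimes Z$.

**Lemma 4.4.** Let $x\in Z\otimes Z$ satisfy $x^\nu=0$ for all weights $\nu$ of $V$ outside $W\mu$. Then:

(a) $x\cdot\ker m=0$.

(b) $\operatorname{tr}_q(x)=\partial(x^\mu\delta^\mu)$.

**Proof:** (a) We begin with a symmetry property. Regard $p\in U\otimes R$ as a $U$-valued function on $P$, and suppose that $p(\lambda)V(\lambda)=0$ for all $\lambda\in P^+$. We claim that $p(w\cdot\lambda)M(\lambda)=0$ for all $w\in W$ and $\lambda\in P$.

Identify each $M(\lambda)$ with $U^-$. Applied to a fixed vector, $p(w\cdot\lambda)$ is a Laurent polynomial in $q^\lambda$, so it suffices to check the claim on a translate of one Weyl chamber. For $w=1$ it follows from the first statement of Observation 1.2(b). If it holds for $w$, then it holds for $ws_i$, because $M(\lambda)\subseteq M(s_i\cdot\lambda)$ whenever $s_i\cdot\lambda$ is dominant.

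Now let $y\in\ker m$. For $b\in V(\lambda)$, the element $yb\in V\otimes V(\lambda)$ has no component in $V(\lambda+\mu)$. For $z\in Z$, put
$$\Theta_z=\prod_{\nu\ne\mu}(\Delta(z)-z^\nu)\in\operatorname{End}V\otimes U\otimes R,$$
where $\nu$ runs over the weights of $V$. Then $\Theta_z(\lambda)yb=0$ for all $\lambda$ and $b$. Applying the claim to the coordinates of $\Theta_zy$, we find that $yb$ is also killed by
$$\Theta_z(w^{-1}\cdot\lambda)=\prod_{\nu\ne w\mu}\bigl(\Delta(z)-z(\lambda+\nu)\bigr).$$
For deep $\lambda$, some $z$ takes distinct values at the weights $\lambda+\nu$. Hence $yb$ has no component in any $V(\lambda+w\mu)$, and so $xyb=0$. By Lemma 1.5(b), $xy=0$.

(b) The trace of $K_{2\rho}$ on $V(\lambda)$ is $\delta(\lambda)/\delta(0)$. For deep $\lambda$, computing the trace of $K_{2\rho}x$ on $V\otimes V(\lambda)$ in two ways gives
$$\operatorname{tr}_q(x)(\lambda)\,\delta(\lambda)=\sum_wx^{w\mu}(\lambda)\,\delta(\lambda+w\mu)=\sum_w\operatorname{sgn}(w)\,(x^\mu\delta^\mu)(w^{-1}\cdot\lambda).\qquad∎$$

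**Theorem 4.5.** Let $L$ be a left ideal of $U$. If $u\in U$ and $u|_{\mathcal O}\in\mathcal EL$, then $u\in L$.

**Proof:** Suppose not. Then $\mathfrak a=\{z\in Z\mid zu\in L\}$ lies in a maximal ideal $\mathfrak m$ of $Z$. Choose $t_0$ in the corresponding orbit, as in Lemma 4.3.

Multiplying by a power of $\Omega$, we obtain an equation
$$g_0u=\sum_jf_jl_j\quad\text{on }\mathcal O,$$
where $g_0$ is a unit of $R$, $f_j\in A$, and $l_j\in L$. Comparing right weights, we may assume that each $f_j$ has right weight $0$. By Lemma 4.2, there is a regular dominant $\mu$ such that $\mathcal O_\mu^-\mathcal O_\mu$ contains $1$ and all the $f_j$. Put $V=\mathcal O_\mu$ and $\mathcal B=m(V\otimes L)$.

*Step 1. Some $g_1\in R$ with $g_1(t_0)\ne0$ satisfies $g_1\,m(V\otimes u)\subseteq R\mathcal B$.*

By semisimplicity, $1=\sum_sa'_sa_s$ for a $U$-invariant tensor $\sum_sa'_s\otimes a_s\in\mathcal O_\mu^-\otimes V$. Since the two factors are simple, we may take $\{a'_s\}$ and $\{a_s\}$ to be bases. The map
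$$\iota:\mathcal O_\lambda\to\mathcal O_\mu^-\otimes\mathcal O_{\lambda+\mu},\qquad b\mapsto\sum_sa'_s\otimes a_sb,$$
is $U$-linear, and multiplication is a left inverse for it. The target is a sum of modules $V(\lambda+\mu-\nu)$, for weights $\nu$ of $V$, and $V(\lambda)$ occurs at most once. Thus the image of $\iota$ is the $V(\lambda)$-component, and multiplication is injective on that component.

Write $f_j=\sum_sa'_sa_{js}$ with $a_{js}\in V$. For $b\in\mathcal O_\lambda$, the element
$$g_0(\lambda)\,\iota(ub)-\sum_{j,s}a'_s\otimes a_{js}(l_jb)\tag{3}$$
is killed by multiplication. It therefore has no $V(\lambda)$-component.

For each weight $\nu\ne\mu$ of $V$, Lemma 4.3(b) provides $z_\nu\in Z$ with $z_\nu(t_0)\ne z_\nu(t_0q^{\mu-\nu})$. The operator
$$\prod_{\nu\ne\mu}\bigl(\Delta(z_\nu)-z_\nu(\lambda+\mu-\nu)\bigr)$$
kills (3). On the image of $\iota$ it acts by $g(\lambda)$, where $g=\prod_{\nu\neq\mu}(z_\nu-z_\nu^{\mu-\nu})$ does not vanish at $t_0$. Compare the coefficients of $a'_s$, using $U\mathcal B\subseteq\mathcal B$. This gives $gg_0\,m(a_s\otimes u)\in R\mathcal B$, so we take $g_1=gg_0$.

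*Step 2. Let $\mathcal C=\{x^\mu\mid x\in Z\otimes Z\}$. Some $g_2\in R$ with $g_2(t_0)\ne0$ satisfies $g_2R\subseteq\mathcal C$.*

The ring $R$ is a finite $\mathcal C$-module. Let $\mathfrak n$ be the ideal of $t_0$ in $\mathcal C$. By Lemma 4.3(c), $t_0$ is the only point of $T$ over $\mathfrak n$. By Lemma 4.3(a), the map $T\to T/W$ is étale at $t_0q^\mu$, so $\mathfrak n$ generates the maximal ideal of the local ring of $T$ at $t_0$. Hence $R=\mathcal C+\mathfrak nR$. Nakayama's lemma, applied to $R/\mathcal C$, gives $g_2$.

*Step 3. Some $e\in Z\otimes Z$ satisfies $e^\mu(t_0)\ne0$, and $e^\nu=0$ for all weights $\nu$ of $V$ outside $W\mu$.*

For each such $\nu$, the image of the finite morphism $T\to T/W\times T/W$, $t\mapsto(tq^\nu,t)$, is closed. By Lemma 4.3(c), it misses the image of $(t_0q^\mu,t_0)$. Choose $e$ vanishing on these closed sets but not at that point.

*Step 4.* Let $h\in g_1g_2R$. Since $\mathcal C\mathcal B\subseteq\mathcal B$, Steps 1 and 2 give $h\,m(V\otimes u)\subseteq\mathcal B$, and $h=x^\mu$ for some $x\in Z\otimes Z$. Thus
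$$x(V\otimes u)\subseteq V\otimes L+\ker m.$$
By Lemma 4.4(a), $ex(V\otimes u)\subseteq V\otimes L$. So every entry of the matrix $ex$ multiplies $u$ into $L$. By Lemma 4.4(b),
$$\partial(e^\mu h\delta^\mu)=\operatorname{tr}_q(ex)\in\mathfrak a.$$

We have shown that $\partial(J)\subseteq\mathfrak m$ for the ideal $J=g_1g_2e^\mu\delta^\mu R$, which does not vanish at $t_0$. No point of $Wt_0$ is a common zero of all the ideals $w(J)$, so $R=\mathfrak mR+\sum_ww(J)$. Since $\partial(w(J))=\partial(J)$, it follows that $Z=\partial(R)\subseteq\mathfrak m$. This is a contradiction. ∎

## 5. Krull Dimension and Primitive Ideals

We now estimate the growth of $\mathcal E$ and combine the two bounds.

**Lemma 5.1.** Let $\mathbf k$ be algebraically closed and let $I$ be a proper graded ideal.

(a) If $x\in U^{\rm ev}\cap(I+\sum_iF_iU)$, then $r_x|_{\mathcal O}\in\mathcal EI$.

(b) $\operatorname{GKdim}_D\mathcal E/\mathcal EI\le d+\operatorname{GKdim}M'_I$.

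**Proof:** (a) Since $I$ is graded, $x\in(I\cap U^{\rm ev})+\sum_iF_iK_iU^{\rm ev}$. Elements of the second summand give operators that kill $\mathcal O$. If $x\in I\cap U^{\rm ev}$, then $x\kappa^n\in I\cap X^n$ for some $n$. By Lemma 3.2, $\Omega^nr_x=r_{x\kappa^n}\in AI$, so $r_x\in DI$.

(b) The elements $K_\nu$ commute up to scalars with $\Omega^{-1}$, with the generators of $U$, and with a weight basis of $A_1$. By (1), the space $\kappa^{cn}D_n$ is therefore spanned by elements $K_\nu y$, where $\nu$ runs over representatives of $Q/\Gamma$ and $y$ is a product of at most $c'n$ factors from $A_1$, $X$, and $\{\Omega^{-1}\}$.

Use Lemma 3.2 to rewrite each factor from $X$ in terms of $A$ and the operators $r_x$ with $x\in X$. Then use (2) to move all the $r_x$ to the right. We obtain
$$\kappa^{cn}D_n\subseteq\sum_\nu K_\nu A_{c''n}\{r_x\mid x\in U^{\rm ev}_{c''n}\}.$$
By (a), the class of $r_x$ in $\mathcal E/\mathcal EI$ depends only on the class of $x$ in $M'_I$. Since $\kappa$ acts invertibly, the image of $D_n$ in $\mathcal E/\mathcal EI$ has dimension at most
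$$|Q/\Gamma|\cdot\dim A_{c''n}\cdot\dim\bigl(\overline1\,U^{\rm ev}_{c''n}\bigr),$$
where $\overline 1$ is the generator of $M'_I$. The estimate follows. ∎

**Theorem 5.2.** For every proper ideal $I$ of $U$,
$$\operatorname{r.Kdim}U/I=\operatorname{GKdim}M_I,\qquad\operatorname{l.Kdim}U/I=\operatorname{GKdim}M'_I.$$

**Proof:** Applying $\tau$ exchanges the two statements. By Theorem 2.4, it is thus enough to prove that $\operatorname{l.Kdim}U/I\le\operatorname{GKdim}M'_I$.

Extending $\mathbf k$ cannot lower Krull dimension and does not change Gelfand–Kirillov dimension, so we may assume that $\mathbf k$ is algebraically closed. By Lemma 1.8, we may also assume that $I$ is graded.

By Theorem 4.5, the map $L\mapsto\mathcal EL/\mathcal EI$ is strictly order preserving on the left ideals containing $I$. Corollary 3.5 and Lemma 5.1 give
$$\operatorname{l.Kdim}U/I\le\operatorname{Kdim}_D\mathcal E/\mathcal EI\le\operatorname{GKdim}_D\mathcal E/\mathcal EI-d\le\operatorname{GKdim}M'_I.\qquad∎$$

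**Corollary 5.3.** For every proper ideal $\mathfrak p$ of $Z$, the left and right Krull dimensions of $U/\mathfrak pU$ equal $N+\operatorname{Kdim}Z/\mathfrak p$. In particular,
$$\operatorname{Kdim}U_q(\mathfrak g)=N+\ell=\dim\mathfrak b.$$

**Proof:** We have $M_{\mathfrak pU}\cong U^-\otimes(U^0/\mathfrak pU^0)$, where $U^0$ is a finite extension of $Z$ through the Harish-Chandra map. This module has Gelfand–Kirillov dimension $N+\operatorname{Kdim}Z/\mathfrak p$. The same calculation applies to $M'_{\mathfrak pU}$. ∎

Parts (a) and (b) of the next lemma adapt classical inequalities of Gabber and Joseph (cf. [16]). Part (c) is a form of Duflo's theorem, whose quantum version is due to Joseph and Letzter [15]. We include proofs to cover our hypotheses on $\mathbf k$ and $q$.

**Lemma 5.4.** Let $\mathbf k$ be algebraically closed.

(a) If $M$ is a finitely generated left or right $U$-module, then $\operatorname{GKdim}U/\operatorname{Ann}M\le2\operatorname{GKdim}M$.

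(b) If $M$ is a simple highest weight module, then equality holds.

(c) If $I$ is a proper graded ideal, then $\operatorname{Ann}M'_I=I$.

**Proof:** (a) Using $\tau$, we may assume that $M$ is a left module. Let $M_0$ be a finite dimensional generating subspace.

The adjoint module $X^n$ has its matrix coefficients in $A_{cn}$. By Lemma 1.5(a), $\operatorname{ad}(U)x=\operatorname{ad}(U_{cn})x$ for all $x\in X^n$. Hence, for a suitable $c'$, any $x\in X^n$ that kills $U_{c'n}M_0$ satisfies $(\operatorname{ad}(U)x)M_0=0$. The identity $xy=y_2(\operatorname{ad}(S^{-1}y_1)x)$ then shows that $xM=0$. Thus the image of $X^n$ in $U/\operatorname{Ann}M$ embeds in $\operatorname{Hom}_{\mathbf k}(U_{c'n}M_0,U_{c''n}M_0)$. Now apply (1).

(b) Let $v$ be a highest weight vector. Choose homogeneous $y_a\in U^-$ such that the $y_av$ form a basis of $M$. By simplicity, there are homogeneous $x_b\in U^+$ such that $x_by_av=\delta_{ab}v$ whenever $y_a$ and $y_b$ have the same weight.

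Given a nontrivial combination of the products $y_ax_b$, take $x_{b_0}$ of least height among those that occur, and apply the combination to $y_{b_0}v$. The result is nonzero. These products are therefore independent modulo $\operatorname{Ann}M$, and the image of $U_{2n}$ has dimension at least $(\dim U_nv)^2$.

(c) The ideal $J=\operatorname{Ann}M'_I$ is graded, and $I\subseteq J\subseteq I+\sum_iF_iU$. By (1), it suffices to show that each $u\in J\cap X^n$ belongs to $I$. By Lemma 3.2, $u=\sum_ac_ar_{u_a}$ with $u_a\in J\cap U^{\rm ev}$. Lemma 5.1(a) gives $u|_{\mathcal O}\in\mathcal EI$, and Theorem 4.5 gives $u\in I$. ∎

**Theorem 5.5.** Let $I$ be a proper ideal of $U$ such that $Z/(I\cap Z)$ is finite dimensional; for instance, let $I$ be primitive. Then, on either side,
$$\operatorname{Kdim}U/I=\tfrac12\operatorname{GKdim}U/I.$$

**Proof:** Primitive ideals satisfy the hypothesis because $U$ satisfies the Nullstellensatz [6, §II.7]. By Theorem 5.2 and the use of $\tau$, it is enough to show that $\operatorname{GKdim}U/I=2\operatorname{GKdim}M_I$. For this we may assume that $\mathbf k$ is algebraically closed.

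With $I_0$ as in Lemma 1.8, parts (a) and (c) of Lemma 5.4 give
$$\operatorname{GKdim}U/I\le\operatorname{GKdim}U/I_0\le2\operatorname{GKdim}M'_I.$$
Applying this to $\tau(I)$ gives $\operatorname{GKdim}U/I\le2\operatorname{GKdim}M_I$.

Conversely, $U^0/(I\cap Z)U^0$ is finite dimensional. Hence $M_I$ has finite dimensional generalized weight spaces, and only finitely many weights can occur as highest weights of its subquotients. It therefore has finite length. Some composition factor is a simple highest weight module with the same Gelfand–Kirillov dimension as $M_I$. This factor is killed by $I$, so Lemma 5.4(b) gives the reverse inequality. ∎

**Remark 5.6.** Let $\check U$ be the simply connected form, with generators $K_\nu$ for $\nu\in P$. Each factor $\check U/I$ is a finite normalizing extension of $U/(I\cap U)$. The two rings have the same Krull dimension [20, 10.1.11] and the same Gelfand–Kirillov dimension. Thus $\operatorname{Kdim}\check U=\dim\mathfrak b$, and Theorem 5.5 holds for $\check U$.

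**Theorem 5.7.** Let $\mathbf k$ be algebraically closed of characteristic zero. For every proper ideal $I$ of $U(\mathfrak g)$,
$$\operatorname{r.Kdim}U(\mathfrak g)/I=\operatorname{GKdim}\;U(\mathfrak g)\big/\bigl(I+U(\mathfrak g)\mathfrak n^+\bigr).$$
If $I$ is primitive, this number is $\frac12\operatorname{GKdim}U(\mathfrak g)/I$.

**Proof:** The preceding proofs apply with the following substitutions.

Take $U=U^{\rm ev}=U(\mathfrak g)$, $U^0=S(\mathfrak h)$, $X=\mathbf k+\mathfrak g$, and $A=\mathcal O(G)$. Replace every $K_\nu$, and hence $\kappa$ and $\Omega$, by $1$. Every ideal is now graded, and right weights are taken with respect to $\mathfrak h$.

In Section 2, take $B=U(\mathfrak b^-)$, which is Cohen–Macaulay. Let the $z_j$ be the negative root vectors in order of decreasing depth. Then $\sigma_j$ fixes $\mathfrak n^-$ and translates $\mathfrak h$ by scalars.

In Section 3, $D$ is the ring of differential operators on $G$. Lemmas 3.2 and 3.3 are unchanged, and the first inequality of Corollary 3.5 is Bernstein's inequality. The second follows as before.

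In Section 4, take $T=\mathfrak h^*$ and $R=S(\mathfrak h)$, evaluated at $\lambda+\rho$. Replace $tq^\nu$ by $t+\nu$, and Laurent polynomials in $q^\lambda$ by polynomials in $\lambda$. Define $\log$ by a $\mathbb Q$-linear retraction $\mathbf k\to\mathbb Q$. Let $\delta$ be the product of the positive coroots; then $\partial$ is onto because $\partial(\delta)=|W|$. The last assertion of Lemma 1.5(b) holds with the same proof.

In Section 5, parts (a) and (b) of Lemma 5.4 are the classical results, and the remaining proofs are unchanged. ∎

## 6. Some Examples

We close by evaluating the formulas in a few cases.

**Example 6.1.** For simple $\mathfrak g$, Corollary 5.3 gives the following values. In the last row, $\mathfrak m$ is any maximal ideal of $Z$.

| | $A_n$ | $B_n,\ C_n$ | $D_n$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $\operatorname{Kdim}U$ | $\frac{n(n+3)}2$ | $n^2+n$ | $n^2$ | $8$ | $28$ | $42$ | $70$ | $128$ |
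| $\operatorname{Kdim}U/\mathfrak mU$ | $\frac{n(n+1)}2$ | $n^2$ | $n^2-n$ | $6$ | $24$ | $36$ | $63$ | $120$ |

**Example 6.2.** Let $\mathbf k$ be algebraically closed, and let $M$ be any nonzero highest weight module. Apply Lemma 5.4(a) to $M$, and Lemma 5.4(b) to a composition factor of largest dimension. Together with Theorem 5.5, this gives
$$\operatorname{Kdim}U/\operatorname{Ann}M=\operatorname{GKdim}M.$$

**Example 6.3.** If $M$ is induced from a one dimensional module over the quantized enveloping algebra of a standard parabolic subalgebra $\mathfrak p$, then Example 6.2 gives $\operatorname{Kdim}U/\operatorname{Ann}M=\dim\mathfrak g/\mathfrak p$. For the stabilizer of an isotropic line in symplectic $2n$-space, the value is $2n-1$. In Euclidean $2n$-space, with $n\ge3$, it is $2n-2$.

## References

1. K. Ajitabh, S. P. Smith, and J. J. Zhang, *Injective resolutions of some regular rings*, J. Pure Appl. Algebra **140** (1999).
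2. E. Backelin and K. Kremnizer, *Quantum flag varieties, equivariant quantum $\mathcal D$-modules, and localization of quantum groups*, Adv. Math. **203** (2006).
3. V. Bavula and F. Van Oystaeyen, *Krull dimension of generalized Weyl algebras and iterated skew polynomial rings: commutative coefficients*, J. Algebra **208** (1998).
4. A. Beilinson and J. Bernstein, *Localisation de $\mathfrak g$-modules*, C. R. Acad. Sci. Paris **292** (1981).
5. R. Bezrukavnikov, A. Braverman, and L. Positselskii, *Gluing of abelian categories and differential operators on the basic affine space*, J. Inst. Math. Jussieu **1** (2002).
6. K. A. Brown and K. R. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, 2002.
7. P. Caldero, *Étude des $q$-commutations dans l'algèbre $U_q(\mathfrak n^+)$*, J. Algebra **178** (1995).
8. C. De Concini and V. G. Kac, *Representations of quantum groups at roots of 1*, Progr. Math. **92**, Birkhäuser, 1990.
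9. K. L. Horton, *The prime and primitive spectra of multiparameter quantum symplectic and Euclidean spaces*, Comm. Algebra **31** (2003).
10. J. C. Jantzen, *Lectures on Quantum Groups*, Amer. Math. Soc., 1996.
11. D. A. Jordan, *Krull and global dimension of certain iterated skew polynomial rings*, Contemp. Math. **130** (1992).
12. A. Joseph, *Faithfully flat embeddings for minimal primitive quotients of quantized enveloping algebras*, Israel Math. Conf. Proc. **7** (1993).
13. A. Joseph, *Quantum Groups and Their Primitive Ideals*, Springer, 1995.
14. A. Joseph and G. Letzter, *Local finiteness of the adjoint action for quantized enveloping algebras*, J. Algebra **153** (1992).
15. A. Joseph and G. Letzter, *Verma module annihilators for quantized enveloping algebras*, Ann. Sci. École Norm. Sup. **28** (1995).
16. G. R. Krause and T. H. Lenagan, *Growth of Algebras and Gelfand–Kirillov Dimension*, revised edition, Amer. Math. Soc., 2000.
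17. T. Levasseur, *Sur la dimension de Krull de l'algèbre enveloppante d'une algèbre de Lie semi-simple*, Lecture Notes in Math. **924**, Springer, 1982.
18. T. Levasseur, *La dimension de Krull de $U(\mathfrak{sl}(3))$*, J. Algebra **102** (1986).
19. T. Levasseur, *Krull dimension of the enveloping algebra of a semisimple Lie algebra*, Proc. Amer. Math. Soc. **130** (2002).
20. J. C. McConnell and J. C. Robson, *Noncommutative Noetherian Rings*, revised edition, Amer. Math. Soc., 2001.
21. S. P. Smith, *Krull dimension of the enveloping algebra of $\mathfrak{sl}(2,\mathbb C)$*, J. Algebra **71** (1981).
22. S. P. Smith, *Krull dimension of factor rings of the enveloping algebra of a semi-simple Lie algebra*, Math. Proc. Cambridge Philos. Soc. **93** (1983).
23. T. Tanisaki, *The Beilinson–Bernstein correspondence for quantized enveloping algebras*, Math. Z. **250** (2005).
24. C. Voigt and R. Yuncken, *Complex Semisimple Quantum Groups and Representation Theory*, Lecture Notes in Math. **2264**, Springer, 2020.
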